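# Hydrodynamic damping of collective modes of trapped Fermi gases beyond any finite order of phase-space moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the damping of the scissors and radial quadrupole modes in the hydrodynamic limit from the full linearized Boltzmann equation. No truncation, relaxation-time approximation or cutoff is used. With $\varepsilon=\hbar\bar\omega/k_BT$, the rate is proportional to $\varepsilon\ln^{3/2}(1/\varepsilon)$, and its coefficient is fixed by the viscosity of the classical dilute gas. For every harmonic trap and every degeneracy, we prove that this rate governs the decay up to times $\varepsilon^{\kappa-1}$, for any $\kappa>0$. We prove the exponential law uniformly in time for the Fermi gas in a spherical trap and for the classical gas in generic anisotropic traps. The moments method of any fixed order misses the rate by an unbounded factor. For the classical gas we find its hydrodynamic damping in closed form at every order, and show that the order must grow at least like $\ln(1/\varepsilon)$.

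## I. Introduction

The scissors and radial quadrupole modes of a trapped Fermi gas are sensitive probes of collisions, and their damping has been measured from the hydrodynamic to the collisionless regime [1]. The usual theory projects the Boltzmann equation onto second-order phase-space moments [1,2]. A simulation showed that this overestimates the effect of collisions [3]. Chiacchiera, Lepers, Davesne and Urban [4] then included fourth-order moments and obtained better agreement with experiment. Later work treated two dimensions [5] and simulated the equation with in-medium effects [6]. These calculations leave open what happens at higher orders.

Hydrodynamics does not settle the question. The viscosity of a dilute gas is independent of density, so the dissipation integral diverges at the edge of the cloud. Kavoulakis, Pethick and Smith [7] cut it off at unit optical depth. They obtained a $\ln^{3/2}$ law for the axially symmetric modes and conjectured that its leading term is asymptotically exact. Later treatments replace the cutoff by a local relaxation time [2,8,9]. The form of the law is due to these authors, but each treatment assumes a model for the edge and an unchanged flow inside it.

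The rigorous works we know concern relaxation in a confining potential at fixed collision strength [10,11], or fluid limits around a uniform state [12]. They do not give the damping rate of these modes.

Here we prove the $\ln^{3/2}$ law, with its coefficient, for the two modes of Ref. [4], and compare it with the moments method at every order. Section II sets up the problem, Sec. III states the results, and Sec. IV discusses their scope. The proofs are in the appendices. We set $\hbar=k_B=1$.

## II. Formalism

### A. Linearized Boltzmann equation

As in Ref. [4], the two spin components move together and the mean field is neglected. We measure energies in $T$, momenta in $\sqrt{mT}$, and frequencies in $\bar\omega=(\omega_x\omega_y\omega_z)^{1/3}$. Then
$$V=\tfrac12\sum_i\omega_i^2x_i^2,\qquad H=\tfrac12p^2+V,\qquad f=\frac1{e^{H-\mu}+1},\qquad w=f(1-f).$$
By the *classical gas* we mean $f=w=e^{\mu-H}$, with no Pauli blocking. The small parameter and its logarithm are
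$$\varepsilon=\frac{\bar\omega}{T}=(3N)^{-1/3}\frac{T_F}{T},\qquad \Lambda=\ln\frac1\varepsilon .$$
We let $\varepsilon\to0$ with $\mu$, the trap shape and the reduced cross section fixed. This is the limit $N\to\infty$ at fixed $T/T_F$ and $k_Fa$.

With $\delta f=w\Phi$, the equation is
$$\partial_t\Phi+G\Phi=0,\qquad G=\mathcal T+L/\varepsilon,\qquad \mathcal T=p\cdot\nabla_r-\nabla V\cdot\nabla_p .\tag{1}$$
Write $dp=d^3p/(2\pi)^3$ and $\langle\phi,\Phi\rangle=\int d^3r\,dp\,w\bar\phi\Phi$. The collision operator is defined by $\langle\phi,L\Phi\rangle=\int d^3r\,\mathcal E_r(\phi,\Phi)$, where
$$\mathcal E_r(\phi,\Phi)=\frac14\int dp\,dp_1\,d\Omega\,\frac{d\sigma}{d\Omega}|p-p_1|\,ff_1(1-f')(1-f_1')\,\overline{\Delta\phi}\,\Delta\Phi$$
and $\Delta\Phi=\Phi+\Phi_1-\Phi'-\Phi_1'$. We abbreviate $\mathcal E_r(\phi)=\mathcal E_r(\phi,\phi)$.

The local shear viscosity per component is
$$\hat\eta(r)=\sup_\phi\frac{|\int dp\,w\,p_xp_y\phi|^2}{\mathcal E_r(\phi)} .\tag{2}$$
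Let $\mathcal E_\infty$ and $\hat\eta$ be the same quantities for the classical gas with the free cross section and $f=M\equiv e^{-p^2/2}$. Restricting the supremum to polynomials of degree at most $2j+2$ gives the Chapman–Enskog approximations $\hat\eta_j$, which increase to $\hat\eta$. The physical viscosity is $\eta=2\hat\eta\,(mT)^{3/2}$. At unitarity, $2\hat\eta_0=15/(32\sqrt\pi)$.

The cross section may depend on $V$ and on the moduli of the total momentum and the relative momentum $k$. We assume:

- **(H1)** $c/(1+k^2)\le d\sigma/d\Omega\le C/k^2$ for some constants $c,C>0$.
- **(H2)** As $V\to\infty$, the cross section tends pointwise to the free one, and $\hat\eta(r)\to\hat\eta$.

Both hold for the free cross section $a^2/(1+k^2a^2)$ with $0<|a|\le\infty$, because the blocking factors tend uniformly to 1. For an in-medium cross section they are hypotheses: the enhancement is finite and disappears at low density.

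The upper bound in (H1) gives
$$\mathcal E_r(\phi)\le Ce^{-V}\int dp\,w|\phi|^2 .\tag{3}$$
Thus $L$ is bounded and nonnegative. Since $\mathcal T$ is skew-adjoint, $e^{-tG}$ is a contraction.

### B. Scissors and quadrupole modes

Define
$$\omega_h^2=\omega_x^2+\omega_y^2,\qquad J=xp_y+yp_x,\qquad \psi=J+i\omega_h\,xy,\qquad F=2p_xp_y .$$
Then
$$(\mathcal T-i\omega_h)\psi=F,\qquad L\psi=0,\qquad\langle\psi,F\rangle=0 .\tag{4}$$
The function $\psi$ is the ideal hydrodynamic scissors mode. For $\omega_x=\omega_y$ it is the radial quadrupole mode. Its squared norm is $\mathcal N=\|\psi\|^2=2\int d^3r\,n\,(x^2+y^2)$, where $n=\int dp\,f$.

The evolution preserves the symmetry of $\psi$: odd under reflection of $x$, odd under reflection of $y$, and even under reflection of $z$. If $\omega_x=\omega_y$, it also preserves the azimuthal dependence $\sin2\varphi$.

For vector fields $v$, put
$$\mathsf Ev=\nabla(v\cdot\nabla V)+\tfrac23(\nabla\cdot v)\nabla V .\tag{5}$$
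This is the degree-preserving part of the classical Euler operator, whose polynomial modes were studied in Refs. [13–15]. Call the trap *nonresonant* if the only polynomial solutions of $\mathsf Ev=\omega_h^2v$ with the symmetry of the mode are multiples of $\nabla(xy)$. Appendix E shows that almost every triaxial trap and almost every axially symmetric trap is nonresonant.

### C. Response function and moments method

A pulse $\delta V=\alpha\,xy\,\delta(t)$ produces $\Phi(t)=-\alpha\,\mathrm{Re}\,e^{-tG}\psi$. We follow the mode amplitude
$$A(t)=e^{i\omega_ht}\langle\psi,e^{-tG}\psi\rangle/\mathcal N .$$

The moments method of order $2l+2$ projects Eq. (1) onto the space $\mathcal P_l$ of polynomials in $(r,p)$ of degree at most $2l+2$. The 4-term and 32-term ansätze of Ref. [4] correspond to $l=0$ and $l=1$. Let $A_l(t)$ be the resulting amplitude, and set
$$\Gamma_l=\frac{\varepsilon}{\mathcal N}\max_{\phi\in\mathcal P_l}\frac{|\langle F,\phi\rangle|^2}{\langle\phi,L\phi\rangle}.\tag{6}$$
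The maximum is finite because $F$ is orthogonal to the local collision invariants.

## III. Results

### A. Damping rate of the full equation

Let $B=\{r:V<\Lambda\}$, which has volume $|B|=\frac{4\pi}3(2\Lambda)^{3/2}$. Define
$$\Gamma=4\varepsilon\hat\eta\,|B|/\mathcal N .\tag{7}$$

**Theorem 1.** *Assume (H1) and (H2), and let $\varepsilon\to0$.*

*(a) For the Fermi or classical gas in any harmonic trap, and any $\kappa\in(0,1)$,*
$$A(t)=1-\Gamma t\,[1+o(1)]\qquad\text{uniformly for }1\le t\le\varepsilon^{\kappa-1}.$$

*(b) For the Fermi or classical gas in a spherical trap, and for the classical gas in any nonresonant trap,*
$$\sup_{t\ge0}\big\|e^{-tG}\psi-e^{-i\omega_ht-\Gamma t}\psi\big\|\to0 .$$

In case (b), the measured response $\langle xy\rangle(t)$ is therefore proportional to $e^{-\Gamma t}\sin\omega_ht+o(1)$, uniformly in time.

In physical units,
$$\boxed{\ \Gamma=\frac{8\pi}{3}\,\frac{\eta}{mN\langle x^2+y^2\rangle}\left(\frac{2T}{m\bar\omega^2}\ln\frac{T}{\bar\omega}\right)^{3/2}\ }\tag{8}$$
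so that $\Gamma/\bar\omega\propto N^{-1/3}(\ln N)^{3/2}$ at fixed $T/T_F$.

Degeneracy enters Eq. (8) only through the equilibrium size $\langle x^2+y^2\rangle$. Pauli blocking of collisions and the in-medium enhancement both drop out, because almost all of $B$ is nondegenerate.

### B. Comparison with the moments method

**Theorem 2.** *(a) Under (H1), $|1-A_l(t)|\le\Gamma_lt$ for all $l$, $\varepsilon$ and $t$. At fixed $l$,*
$$A_l(t)=1-\Gamma_lt+O\big(\varepsilon^2(1+t)^2\big).$$

*(b) For the classical gas with the free cross section, in any harmonic trap,*
$$\frac{\Gamma_l}{\Gamma_0}=\sum_{j=0}^l\binom{j+1/2}{j}\frac{\hat\eta_{l-j}}{\hat\eta_0},\qquad \Gamma_0=\frac{32\pi^{3/2}\varepsilon\hat\eta_0}{\mathcal N}.\tag{9}$$

At unitarity, $\Gamma_0$ agrees with the second-order result of Ref. [2]. The two theorems have three consequences.

First, $\Gamma_l$ is nondecreasing in $l$. On the hydrodynamic side, larger damping means a longer effective relaxation time. Thus the trend found in Ref. [4] between second and fourth order never reverses. For the classical gas,
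$$\Gamma_1/\Gamma_0=\tfrac32+\hat\eta_1/\hat\eta_0\ge\tfrac52 .$$

Second, $\Gamma_l\propto\varepsilon$, so $\Gamma/\Gamma_l\propto\Lambda^{3/2}\to\infty$ at every fixed order. In the cases of Theorem 1(b), the true amplitude at $t=1/\Gamma$ tends to $1/e$, while every fixed-order amplitude tends to 1.

Third, for the classical gas with the free cross section, Eqs. (7) and (9) give
$$\frac{\Gamma}{\Gamma_0}=\frac{\hat\eta}{\hat\eta_0}\frac{4}{3\sqrt\pi}\Big(\frac\Lambda2\Big)^{3/2},\qquad 
\frac{\Gamma_l}{\Gamma_0}\le\frac{\hat\eta}{\hat\eta_0}\binom{l+3/2}{l}\sim\frac{\hat\eta}{\hat\eta_0}\frac{4\,l^{3/2}}{3\sqrt\pi}.$$
The bound in Theorem 2(a) also holds when $l$ depends on $\varepsilon$. A truncation can therefore reproduce Theorem 1(a) only if its order satisfies
$$2l+2\ge[1-o(1)]\ln(1/\varepsilon).$$

## IV. Summary and conclusions

We have derived the leading hydrodynamic damping of the scissors and quadrupole modes from the untruncated Boltzmann equation. The result establishes, for these modes, the law anticipated in Ref. [7]. It also shows that the fourth-order correction of Ref. [4] is the first step of a sequence whose hydrodynamic damping coefficient does not saturate.

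The result has three limits.

- For a degenerate gas in an anisotropic trap we have proved Theorem 1(a), but not the exponential law at $t\sim1/\Gamma$.
- The error in Theorem 1(b) is absolute, so it says nothing about small late-time tails.
- Only the leading logarithm is obtained. The experiment [1] has $\Lambda\approx4$ at $T/T_F=0.4$, so Eq. (8) should not be used as a quantitative fit to those data.

The next term requires the kinetic boundary layer near $V=\Lambda$.

## Appendix A: Computation of the self-energy

Let $\Gamma\le\gamma\le1$ and $\lambda=\gamma-i\omega_h$. The number $\langle\psi,(G+\lambda)^{-1}\psi\rangle$ has positive real part. We can therefore normalize $(G+\lambda)^{-1}\psi$ to $\Psi=\psi+\xi$ with $\xi\perp\psi$. Define $\Sigma$ by $(G+\lambda)\Psi=(\gamma+\Sigma)\psi$. By Eq. (4),
$$(G+\lambda)\xi=\Sigma\psi-F .\tag{A1}$$
Testing with $\psi$ and with $\xi$ gives
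$$\mathcal N\Sigma=-\langle F,\xi\rangle,\qquad \gamma\|\xi\|^2+D=\mathcal N\,\mathrm{Re}\,\Sigma,\qquad D=\langle\xi,L\xi\rangle/\varepsilon .\tag{A2}$$

**Proposition.** *We have $\Sigma=\Gamma[1+o(1)]$ and $\gamma\|\xi\|^2=o(\Gamma)$, uniformly in $\gamma$, in each of these cases:*

1. *$\varepsilon^{1-\kappa}\le\gamma\le1$, in any trap;*
2. *$\gamma=\Gamma$, for the classical gas in a nonresonant trap;*
3. *$\gamma=\Gamma$, in a spherical trap.*

We argue along an arbitrary sequence $(\varepsilon,\gamma)$ with $\varepsilon\to0$. Fix $0<\delta<1/10$. In $O(\varepsilon^c)$, the exponent $c>0$ may depend on $\delta$ and $\kappa$, and it absorbs powers of $\Lambda$. Integrals without a measure are over $r$.

### 1. A priori bounds

At each $r$, decompose
$$\xi=a+u\cdot p+bH+g,$$
with $g$ orthogonal to the collision invariants in $L^2(e^{-3p^2/4}dp)$. Denote the norm of that space by $|\cdot|_*$. Put $h(r)=\mathcal E_r(\xi)^{1/2}/\varepsilon$, so that $D=\varepsilon\int h^2$.

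We use the spectral gap for hard spheres [16]: their collision form bounds a positive multiple of the squared Maxwellian-weighted distance to the collision invariants. Since $p^2+p_1^2\ge2k^2$, hypothesis (H1) gives
$$\frac{d\sigma}{d\Omega}\,e^{-(p^2+p_1^2)/2}\ge c\,e^{-3(p^2+p_1^2)/4}.$$
The blocking factors are bounded below. Hence
$$|g|_*\le C\varepsilon e^Vh .\tag{A3}$$

Because $F$ is orthogonal to the invariants, $|\int dp\,wF\xi|\le C\varepsilon h$. Splitting space at $V=3\Lambda$ and using Eq. (A2), we get
$$\mathcal N|\Sigma|\le C(\Gamma D)^{1/2}+C\varepsilon^{3/2}\Lambda\|\xi\|\le C(\Gamma|\Sigma|)^{1/2}.$$
Therefore
$$|\Sigma|+D+\gamma\|\xi\|^2\le C\Gamma,\qquad \int h^2\le C\Lambda^{3/2}.\tag{A4}$$

### 2. Moment equations

Call a family of distributions on $B$ *moderate* if its value on every $\phi\in C_c^\infty(B)$ is at most $C\Lambda^\nu\|\phi\|_{C^\nu}$, for some fixed $C$ and $\nu$. We write $\mathcal M$ for any moderate family. For example, $h$ is moderate.

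This class is closed under differentiation. It is also closed under multiplication by *multipliers*, meaning smooth functions each of whose derivatives, including the function itself, is bounded on $B$ by a power of $\Lambda$. Examples are $e^{-V}$, $\varepsilon e^V$, $(e^Vn)^{\pm1}$ and $(e^VP)^{\pm1}$. Here $P=\int dp\,fp_x^2$ is the pressure, and $dP/dV=-n$.

We will use the following *parity rule*: if $S$ is odd in $x$ and $\partial_xS$ is moderate, then $S$ is moderate. Indeed, it suffices to test with $\phi$ odd in $x$, and then $\int_{-\infty}^x\phi\,dx$ is again supported in $B$. The same holds with $y$ in place of $x$.

Multiply Eq. (A1) by $e^Vw\phi$, with $\phi$ a polynomial, and integrate over $p$. By Eqs. (A3) and (A4), the terms containing $(\mathcal T+\lambda)g$ or $\Sigma$ are $\varepsilon e^V\mathcal M$. By Eq. (3), the collision term is $O(h)$, and it vanishes when $\phi$ is an invariant. The remaining terms follow from
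$$(\mathcal T+\lambda)(\xi-g)=\lambda(a+bH)-u\cdot\nabla V+p\cdot(\lambda u+\nabla a+H\nabla b)+p_ip_j\partial_iu_j .$$

Set
$$\theta=\nabla\cdot u,\qquad q=u\cdot\nabla V,\qquad \beta=V+\frac{5P}{2n},\qquad s_{ij}(u)=\partial_iu_j+\partial_ju_i-\tfrac23\theta\delta_{ij}.$$
The choices $\phi=p_ip_j-\delta_{ij}p^2/3$, $\phi=p_i(H-\beta)$ and $\phi=p_i$ give, respectively,
$$s(u)=O(1+h)+\varepsilon e^V\mathcal M,\qquad \nabla b=O(h)+\varepsilon e^V\mathcal M,\qquad \lambda u+\nabla a+\beta\nabla b=\varepsilon e^V\mathcal M .\tag{A5}$$

Since $b$ is odd in $x$, the parity rule shows that $b$ is moderate. The curl of the third equation then shows that $\nabla\times u$ is moderate. Together with the first equation, this controls $\partial_xu_y$, $\partial_xu_z$ and $\partial_yu_x$. The components $u_y,u_z$ are odd in $x$, and $u_x$ is odd in $y$. Thus $u$ is moderate, and the third equation gives the same for $a$:
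$$a,\ u,\ b\ \text{ are moderate.}\tag{A6}$$

Let $\delta n$ and $\delta P$ be the density and pressure carried by $a+bH$. Up to errors $\varepsilon\mathcal M$, the conservation laws are
$$\lambda\,\delta n=-\nabla\cdot(nu),\qquad \lambda nu=-\nabla\delta P-\delta n\nabla V,\qquad \lambda\,\delta P=nq-\tfrac53P\theta .$$
Eliminating $\delta n$ and $\delta P$ gives the equation of Ref. [13], with a controlled error:
$$\omega_h^2u=\mathsf Eu-\tfrac53\frac Pn\nabla\theta+(\varepsilon e^V+\gamma)\mathcal M .\tag{A7}$$

### 3. The dilute corona

Take a smooth step $\vartheta$ with values in $[0,1]$, equal to 0 below $-2$ and to 1 above $-1$. Put
$$\chi_1=\vartheta(V-\Lambda),\qquad \chi_2=\vartheta(H-(1+\delta)\Lambda),\qquad \Theta=\psi\chi_1\chi_2 .$$
Since $\mathcal TH=0$, testing Eq. (A1) with $\Theta$ yields
$$\langle F\chi_1\chi_2,\xi\rangle=\gamma\langle\Theta,\xi\rangle+\varepsilon^{-1}\langle\Theta,L\xi\rangle-\langle\Theta,\Sigma\psi-F\rangle-\langle\psi\chi_2\chi_1'\,p\cdot\nabla V,\xi\rangle .$$

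We estimate the four terms up to powers of $\Lambda$.

- We have $\|\Theta\|^2\lesssim\varepsilon^{1+\delta}$. Also $\varepsilon^{-1}\langle\Theta,L\Theta\rangle\le C\|\Theta\|^2$ by Eq. (3), because $e^{-V}\le C\varepsilon$ on the support of $\Theta$. Cauchy–Schwarz and Eq. (A4) bound the first two terms by $\varepsilon^{1+\delta/2}$.
- The third term is $\lesssim\varepsilon^{1+\delta}$ by direct integration.
- The fourth term is supported where $\Lambda-2\le V\le\Lambda-1$ and $p^2/2\ge\delta\Lambda-1$. The contribution of $g$ is $\lesssim\varepsilon^{1+\delta/4}$ by Eq. (A3). The fields $a,u,b$ are tested against functions in $C_c^\infty(B)$ all of whose derivatives are $\lesssim\varepsilon^{1+\delta}$. Their contribution is $\lesssim\varepsilon^{1+\delta}$ by Eq. (A6).

Hence $\langle F\chi_1\chi_2,\xi\rangle=o(\Gamma)$.

Now choose a smooth function $\chi=\chi(V/\Lambda)\in[0,1]$, supported in $\delta<V/\Lambda<1-4\delta$ and equal to 1 for $2\delta\le V/\Lambda\le1-5\delta$. The function $F(1-\chi_1\chi_2-\chi)$ is orthogonal to the local invariants. Its spatial support has volume $O(\delta\Lambda^{3/2})$. Equations (A3) and (A4) therefore give
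$$-\mathcal N\Sigma=\langle\chi F,\xi\rangle+O(\delta^{1/2}\Gamma)+o(\Gamma),\tag{A8}$$
with the constant in $O(\cdot)$ independent of $\delta$.

### 4. The viscous stress

Let $\phi_j$ be the polynomial of degree at most $2j+2$ that solves
$$\mathcal E_\infty(\phi_j,\phi)=\int dp\,M\,p_xp_y\,\phi$$
for all polynomials $\phi$ of degree at most $2j+2$. By rotational invariance, it can be taken as $p_xp_y$ times a polynomial in $p^2$. It satisfies $\mathcal E_\infty(\phi_j)=\hat\eta_j$.

Put $\rho=e^{\mu-V}$, and consider the functional
$$\phi\mapsto\int dp\,wp_xp_y\phi-\rho^{-1}\mathcal E_r(\phi_j,\phi).$$
Its squared norm with respect to $\mathcal E_r$ is
$$\hat\eta(r)-2\rho^{-1}\int dp\,wp_xp_y\phi_j+\rho^{-2}\mathcal E_r(\phi_j).$$
By (H2) and dominated convergence, this tends to $\hat\eta-\hat\eta_j$ as $V\to\infty$. Hence
$$\langle\chi F,\xi\rangle=2\int\chi\rho^{-1}\mathcal E_r(\phi_j,\xi)+O\big((\hat\eta-\hat\eta_j)^{1/2}\Gamma\big)+o(\Gamma).$$

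Next test Eq. (A1) with $\chi\phi_j/\rho$. On the support of $\chi$, both $e^{-V}$ and $\varepsilon e^V$ are $O(\varepsilon^\delta)$. Using Eq. (A6), we obtain
$$\varepsilon^{-1}\int\chi\rho^{-1}\mathcal E_r(\phi_j,\xi)=-\hat\eta_j\int\chi\,[2+s_{xy}(u)]+O(\varepsilon^c).$$
Appendix B proves, in each of the three cases, that
$$\int\chi\,s_{xy}(u)=o(\Lambda^{3/2}).\tag{A9}$$
Also $\int\chi=|B|[1+O(\delta)]$. Insert these results in Eq. (A8), and let first $\varepsilon\to0$, then $j\to\infty$, then $\delta\to0$. This gives $\Sigma/\Gamma\to1$.

Finally, Eq. (2) and Cauchy–Schwarz give
$$|\langle\chi F,\xi\rangle|\le[1+o(1)]\,2\hat\eta^{1/2}\varepsilon\int_Bh\le[1+o(1)](\mathcal N\Gamma D)^{1/2}.$$
With Eq. (A8), this implies $D\ge\mathcal N\Gamma[1-o(1)]$. Equation (A2) then gives $\gamma\|\xi\|^2=o(\Gamma)$, which proves the Proposition.

## Appendix B: Rigidity of the flow

Equation (A9) says that the flow cannot rearrange itself in the dilute region so as to change the mean shear there. Its proof uses only Secs. A.1 and A.2.

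Let $\zeta=\zeta(V/\Lambda)$ be a smooth cutoff, equal to 1 for $V\le(1-2\delta)\Lambda$ and supported in $V<(1-\delta)\Lambda$. We need two preliminary facts. First,
$$\int e^{-V}|u|^2\le C\|\xi\|^2\le C\Gamma/\gamma .\tag{B1}$$

Second, testing Eq. (A1) with $xy$ gives $\lambda\langle xy,\xi\rangle-\langle J,\xi\rangle=O(\Gamma)$. The condition $\xi\perp\psi$ reads $\langle J,\xi\rangle=i\omega_h\langle xy,\xi\rangle$. Together these imply $\langle J,\xi\rangle=O(\Gamma)$. Since $\|(1-\zeta)J\|=O(\varepsilon^c)$, Eqs. (A3) and (A4) give
$$\int\zeta n\,\nabla(xy)\cdot u=O(\varepsilon^c).\tag{B2}$$

### 1. Cases 1 and 2

If $\gamma\ge\varepsilon^{\delta/2}$, Eq. (B1) makes $u$ of size $O(\varepsilon^c)$ in $L^2(\operatorname{supp}\zeta)$, and Eq. (A9) follows at once. We may therefore assume $\gamma<\varepsilon^{\delta/2}$.

We may also replace $P/n$ by 1 in Eq. (A7). This is exact in case 2. In case 1, $P/n-1$ is $e^{-V}$ times a multiplier, so Eq. (B1) shows that the change is $\varepsilon^c\mathcal M$.

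**Gaussian smoothing.** Let $\mathcal G\propto e^{-V}$ have unit integral, and put $v=\mathcal G*(\zeta u)$. This is a Segal–Bargmann type transform. For compactly supported $S$,
$$\mathcal G*(S\,\partial_iV)=(\partial_iV+\partial_i)\,\mathcal G*S .$$
Consequently
$$\mathcal G*\big(\mathsf E-\tfrac53\nabla\nabla\cdot\big)S=\mathsf E\,(\mathcal G*S),$$
so the second-order term cancels exactly.

Let $B'=\{V<(1-3\delta)\Lambda\}$. The support of $\nabla\zeta$ is at a distance of order $\Lambda^{1/2}$ from $B'$, so terms containing derivatives of $\zeta$ contribute $O(\varepsilon^c)$ on $B'$. There we have
$$(\mathsf E-\omega_h^2)v=O(\varepsilon^c)\quad\text{with all derivatives},\qquad |\partial^\alpha v|\le C_\alpha\Lambda^\nu .\tag{B3}$$
By Eq. (A6), the exponent $\nu$ does not depend on $\alpha$.

**Smallness near the center.** Each Taylor coefficient of $v$ at the origin is $O(\varepsilon^c)$. In case 1 this follows from Eq. (B1).

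In case 2, the operator $\mathsf E$ preserves the degree of homogeneous polynomials. Equation (B3) and nonresonance then show that each homogeneous Taylor term is $O(\varepsilon^c)$, apart from a possible multiple of $\nabla(xy)$. Since $n\propto\mathcal G$ in this case, Eq. (B2) reads
$$\omega_y^{-2}\partial_yv_x(0)+\omega_x^{-2}\partial_xv_y(0)=O(\varepsilon^c).$$
Thus that multiple is also $O(\varepsilon^c)$.

Taylor's theorem and the second bound in Eq. (B3) now give
$$v=O(\Lambda^{-m})\quad\text{on }V\le1/\Lambda,\quad\text{for every }m .\tag{B4}$$

**Propagation outward.** In the rest of this subsection, $q$ and $\theta$ refer to $v$. Put $X=\nabla V\cdot\nabla$ and $W=|\nabla V|^2$, and let $\nabla_\parallel$ be the gradient along the level surfaces of $V$. For $V\ge1/\Lambda$, the normal and tangential parts of Eq. (B3) give, up to $O(\varepsilon^c)$,
$$\tfrac23W\theta=\omega_h^2q-Xq,\qquad v=\omega_h^{-2}\nabla_\parallel q+q\nabla V/W .\tag{B5}$$
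Taking the divergence of the second relation and using the first,
$$\tfrac52Xq+\omega_h^{-2}W\,\nabla\cdot\nabla_\parallel q+\big[W\nabla\cdot(\nabla V/W)-\tfrac32\omega_h^2\big]q=O(\varepsilon^c).$$

Write $r=e^\tau\hat r$, with $\hat r$ on the ellipsoid $\mathcal S=\{V=1\}$. Then $X$ equals $(W/2V)\partial_\tau$ plus a tangential vector field, and $\nabla\cdot\nabla_\parallel$ contains only tangential derivatives. The equation is scale invariant, so it becomes
$$\partial_\tau q=\mathcal Aq+O(\varepsilon^c),\qquad \mathcal A=-\frac{4}{5\omega_h^2}\Delta_{\mathcal S}+(\text{terms of order}\le1).$$
Here $\mathcal A$ is independent of $\tau$ and $\varepsilon$.

We use Keldysh's theorem [17] in the following form. On a closed surface, a positive multiple of $-\Delta_{\mathcal S}$ plus a smooth first-order operator has finite-dimensional root spaces of smooth functions, and their span is dense in $L^2$. The span is then also dense in $C^\infty$, since powers of the resolvent preserve it and map $L^2$ onto the Sobolev spaces $H^{2m}$.

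Let $Y(\tau)$ be the vector of pairings of $q$ with a basis of one root space of $\mathcal A^*$. It obeys
$$Y'=\mathsf JY+O(\varepsilon^c)$$
with a fixed matrix $\mathsf J$. The interval of $\tau$ between $V=1/\Lambda$ and $\partial B'$ has length at most $\ln\Lambda$, so $Y$ can grow only by a fixed power of $\Lambda$. By Eq. (B4),
$$Y=O(\Lambda^{-m})\quad\text{throughout this interval, for every }m .\tag{B6}$$

**Passage to the limit.** Put $U(y)=\Lambda^{-1/2}v(\Lambda^{1/2}y)$ on the fixed ellipsoid $V(y)<1-3\delta$. By Eqs. (A4) and (A5), $s(U)$ is bounded in $L^2$. Moreover,
$$\tfrac23\,\partial_x\partial_y\nabla\cdot U=\partial_x\partial_ks_{ky}+\partial_y\partial_ks_{kx}-\nabla^2s_{xy},$$
$$\omega_h^2\,\nabla\times U=\tfrac23\nabla(\nabla\cdot U)\times\nabla V+o(1).$$
The first relation is an identity, and the second follows from Eq. (B3). The divergence of $U$ is odd in $x$ and in $y$. The argument of the parity rule therefore bounds successively $\nabla\cdot U$, $\nabla\times U$ and $U$ as distributions.

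Let $U_\infty$ be any subsequential limit. By Eq. (B6) and the density of the root vectors, $U_\infty\cdot\nabla V=0$ away from the origin. The second relation in Eq. (B5) then gives $U_\infty=0$ there. Hence $\int\chi s_{xy}(v)=o(\Lambda^{3/2})$.

It remains to return to $u$. We have
$$\int\chi s_{xy}(v)=\int(\mathcal G*\chi)\,\zeta\, s_{xy}(u)+O(\varepsilon^c),$$
and $\mathcal G*\chi-\chi=O(\Lambda^{-1/2})$ uniformly. By Eqs. (A4) and (A5), replacing $\mathcal G*\chi$ by $\chi$ costs $O(\Lambda)$. This proves Eq. (A9).

### 2. Case 3

Here $V=r^2/2$ and $\omega_h^2=2$, and the error in Eq. (A7) is $\varepsilon e^V\mathcal M$. Call $K(V)$ *admissible* if it is smooth, supported in $V<(1-\delta)\Lambda$, and bounded with each derivative by a power of $\Lambda$. Write $\approx$ for equality up to $O(\varepsilon^c)$.

Test Eq. (A7) with $nZ(V)\nabla(xy)$, where $Z=-\int_V^\infty K/P\,dV$. The function $Z$ and its derivatives are $O(\varepsilon^{\delta-1})$ up to powers of $\Lambda$, so the error is $O(\varepsilon^c)$. After integration by parts, the remaining terms are a nonzero constant times $\int PZ'xy\,\theta$. Hence
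$$\int K\,xy\,\theta\approx0\qquad\text{for every admissible }K .$$

Integrating this by parts, and separately testing Eq. (A7) with $K_1(V)\,xy\,r$ for admissible $K_1$, we find
$$\int K\,\nabla(xy)\cdot u\approx-\int K'xy\,q,\qquad \int(2VK_1'+7K_1)\,xy\,q\approx0 .$$
If $\int_0^\infty KV^{3/2}dV=0$, then
$$K_1(V)=\tfrac12\int_0^1K'(Vt)\,t^{5/2}dt$$
is admissible and solves $2VK_1'+7K_1=K'$. For such $K$ we conclude that $\int K\nabla(xy)\cdot u\approx0$.

Take $K=d\chi/dV-c_\Lambda\zeta n$, with $c_\Lambda=O(\Lambda^{3/2})$ chosen to satisfy the integral condition. By Eq. (B2),
$$\int\chi s_{xy}(u)=-\int\frac{d\chi}{dV}\nabla(xy)\cdot u\approx-c_\Lambda\int\zeta n\nabla(xy)\cdot u\approx0 .$$
This proves Eq. (A9).

## Appendix C: Calculation of the response

We now prove Theorem 1. Put $\tilde G=G-i\omega_h$, so that $\tilde G\Psi=\Sigma\psi-\gamma\xi$.

**Part (b).** Take $\gamma=\Gamma$. The Proposition gives $\|\xi\|=o(1)$ and $\|(\tilde G-\Gamma)\Psi\|=o(\Gamma)$. By Duhamel's formula and contractivity,
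$$\|e^{-t\tilde G}\Psi-e^{-\Gamma t}\Psi\|\le o(\Gamma)\int_0^te^{-\Gamma t'}dt'=o(1)$$
uniformly in $t$. Replacing $\Psi$ by $\psi$ costs at most $2\|\xi\|$.

**Part (a).** Take $\gamma=1/t$, so that $\|\xi\|^2=o(\Gamma t)$ and $\Gamma t\to0$. For $t'\le t$, the function $\Phi(t')=e^{-t'\tilde G}\psi$ satisfies
$$\|\Phi(t')-\psi\|\le2\|\xi\|+t\|\tilde G\Psi\|=o\big((\Gamma t)^{1/2}\big).$$

The antiunitary map $\mathcal R\Phi(r,p)=-\overline{\Phi(r,-p)}$ fixes $\psi$ and turns $\tilde G$ into $\tilde G^*$. Thus $\mathcal R\xi\perp\psi$, and
$$\frac{d}{dt'}\Big[\mathcal NA+\langle\mathcal R\xi,\Phi-\psi\rangle\Big]=\frac{d}{dt'}\langle\mathcal R\Psi,\Phi\rangle=-\mathcal N\Sigma A+\gamma\langle\mathcal R\xi,\Phi-\psi\rangle .$$
Integrating from 0 to $t$ gives $A(t)=1-\Gamma t+o(\Gamma t)$. ∎

## Appendix D: Moments of arbitrary order

We prove Theorem 2. Let $\Phi(t)\in\mathcal P_l$ solve the projection of $\partial_t\Phi+\tilde G\Phi=0$ with $\Phi(0)=\psi$. Let $D(t)=\langle\Phi,L\Phi\rangle/\varepsilon$.

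**Part (a).** By Eqs. (4) and (6),
$$\mathcal N\dot A_l=\langle F,\Phi\rangle,\qquad \mathcal N|\dot A_l|^2\le\Gamma_lD .$$
The energy identity gives
$$2\int_0^tD\,dt'=\mathcal N-\|\Phi\|^2\le\mathcal N(1-|A_l|^2)\le2\mathcal N|1-A_l| .$$
By Cauchy–Schwarz, $|1-A_l|^2\le\Gamma_lt\,|1-A_l|$, which is the first claim.

For the second claim, choose $\phi\in\mathcal P_l$ such that the projection of $L\phi$ is $F$. Then $\varepsilon\langle\phi,F\rangle=\mathcal N\Gamma_l$. The projected $\tilde G$ maps $\psi-\varepsilon\phi$ to a vector of norm $O(\varepsilon)$, so $\Phi-\psi=O(\varepsilon(1+t))$. Testing the evolution equation with $\phi$ gives
$$\langle F,\Phi\rangle=-\varepsilon\frac d{dt}\langle\phi,\Phi\rangle-\varepsilon\langle\phi,F\rangle+O\big(\varepsilon^2(1+t)\big).$$
Integration in time proves the claim.

**Part (b).** For the classical gas with the free cross section, $w=\rho M$ and $\mathcal E_r=\rho^2\mathcal E_\infty$. Expand $\phi=\sum_\alpha e_\alpha(r)\phi_\alpha(p)$, where the $e_\alpha$ are orthonormal polynomials for the weight $\rho^2$. The constraint is $\deg\phi_\alpha\le2l+2-\deg e_\alpha$, and $\langle\phi,L\phi\rangle=\sum_\alpha\mathcal E_\infty(\phi_\alpha)$.

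In the coordinates $\omega_ix_i$, choose the $e_\alpha$ to be Laguerre polynomials times solid harmonics. Only the radial ones, $e_j\propto L_j^{(1/2)}(2V)$ of degree $2j$, have $\int\rho e_\alpha\ne0$. Maximizing in Eq. (6) therefore gives
$$\Gamma_l=\frac{4\varepsilon}{\mathcal N}\sum_{j=0}^l\Big(\int\rho e_j\Big)^2\hat\eta_{l-j}.$$
With $m_j=\frac{\sqrt\pi}2\binom{j+1/2}{j}$, the standard Laguerre integrals are
$$\int_0^\infty V^{1/2}e^{-V}L_j^{(1/2)}(2V)\,dV=(-1)^jm_j,\qquad \int_0^\infty V^{1/2}e^{-2V}\big[L_j^{(1/2)}(2V)\big]^2dV=2^{-3/2}m_j .$$
Since $d^3r=4\pi\sqrt{2V}\,dV$ for radial functions, $(\int\rho e_j)^2=8\pi^{3/2}\binom{j+1/2}{j}$. This is Eq. (9). ∎

## Appendix E: Nonresonant traps

Let $v$ be a homogeneous polynomial solution of $\mathsf Ev=\omega_h^2v$, and put $q=v\cdot\nabla V$ and $\theta=\nabla\cdot v$. Take the scalar product of the equation with $\nabla V$, and also its divergence. Eliminating $\theta$ gives
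$$(X-\omega_h^2)q+2W\mathsf N^{-1}\nabla^2q=0,\qquad \mathsf N=3\omega_h^2-2X-2\nabla^2V .\tag{E1}$$
The operator $\mathsf N$ is diagonal on monomials and is invertible for the frequencies considered below.

If $q=0$, then $\theta=0$ and $v=0$. If $q\propto xy$, then $v\propto\nabla(xy)$. It remains to show that Eq. (E1) has nonzero determinant in every higher degree. We regard the determinant as a homogeneous rational function of $\alpha_i=\omega_i^2$ with integer coefficients, and reduce it modulo 2.

**Triaxial traps.** Use the basis $x^{2i+1}y^{2j+1}z^{2k}$, with $i+j+k\ge1$ fixed. On this basis,
$$X-\omega_h^2=2(i\alpha_x+j\alpha_y+k\alpha_z).$$
The Laplacian produces the coefficients $2i(2i+1)$, $2j(2j+1)$ and $2k(2k-1)$. Also $\mathsf N\equiv\alpha_x+\alpha_y\pmod2$.

Divide each column by $2\gcd(i,j,k)$. Modulo 2, the second term of Eq. (E1) vanishes, and the first is diagonal with nonzero entries. The determinant is therefore not identically zero. The trap is nonresonant whenever $\omega_y/\omega_x$ and $\omega_z/\omega_x$ are algebraically independent.

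**Axially symmetric traps.** Put $\alpha=\alpha_x=\alpha_y$ and use the basis $q_{ik}=xy\,(x^2+y^2)^iz^{2k}$, with $i+k\ge1$ fixed. Now
$$X-\omega_h^2=2(i\alpha+k\alpha_z),\qquad \nabla^2q_{ik}=4i(i+2)q_{i-1,k}+2k(2k-1)q_{i,k-1},$$
and $\mathsf N/2\equiv\alpha+\alpha_z\pmod 2$.

Divide each column by $2\gcd(i,k)$, and let $(i',k')=(i,k)/\gcd(i,k)$. Modulo 2 the matrix is triangular, with diagonal entries
$$\frac{\alpha\,[\,i'(\alpha+\alpha_z)+k'\alpha_z\,]}{\alpha+\alpha_z}.$$
These are nonzero because $i'$ and $k'$ are not both even. The trap is nonresonant whenever $\omega_z/\omega_x$ is transcendental. ∎
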